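\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathrm{Op}}
\begin{document}
\begin{center}
{\bf EXACT DENSITY DEPENDENCE AND LIMITS OF EXCITON SQUEEZING\\
IN HIGHLY EXCITED SEMICONDUCTORS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Exciton squeezing is calculated in the boson model with exciton-exciton interaction and phase-space filling, with error bounds and without the Random Phase Approximation. The quadrature variance is found exactly for a large sample. Contrary to that approximation, it falls below the variance of the incident light. For almost every density its minimum up to the dephasing time scale is an explicit constant times the exciton number to the power $-1/3$. With bright coherent light near saturation, the exponent can be brought arbitrarily close to the Heisenberg value $-1$ within one Rabi cycle.
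\end{abstract}

Squeezed states of interacting excitons were first studied with truncated Hamiltonians [1,2]. Quang [3] treated both the exciton-exciton interaction and phase-space filling in the Random Phase Approximation (RPA). In that theory excitons only borrow squeezing from light, and borrow less as their density grows. Later, second-order perturbation theory and numerical work without phase-space filling showed that the interaction itself squeezes excitons [4]. Limits of squeezing are known in related models. For a single Kerr mode with $\mathcal N$ quanta, the expansion in [5] gives the minimum variance $3(32\mathcal N)^{-1/3}$ in vacuum units. The exponent $-1/3$ was also found recently for spin squeezing by vacuum Rabi oscillations [6].

In this paper we keep both anharmonicities and the exciton-photon exchange to all orders. We obtain three results: the exact replacement (14),(15) of the main formulas of [3], the sharp limit (22) for the same initial state, and the bound (28), which passes the exponent $-1/3$ in the exciton number. The method is the expansion about a classical orbit [7], used for squeezing in [8,9], with long-time estimates of the Egorov type [10].

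The Hamiltonian of [3] is
\begin{equation}
H=E^{ex}a^+a+\omega c^+c+fa^+a^+aa+g\,[\,ca^+(1-\lambda a^+a)+{\rm h.c.}],
\tag{1}
\end{equation}
where $a$ and $c$ annihilate an exciton and a photon. Both $f$ and $\lambda$ are inversely proportional to the volume. We put $g=1$ and measure the volume by $V=1/\lambda$, so that the saturation density is 1. The remaining parameters are $\Delta=E^{ex}-\omega$ and $F=fV>0$. Since $a^+a+c^+c$ is conserved, we work in the frame rotating at frequency $\omega$, and write $U_t=e^{-iHt}$ in this frame. Squeezing means $S<1$, where
\begin{equation}
S(t,\theta)=4\,{\rm Var}\,X_\theta(t),\qquad X_\theta=\tfrac12(e^{i\theta}a+e^{-i\theta}a^+).
\tag{2}
\end{equation}

We first take the initial state $\psi$ of [3]. The excitons are coherent, with $\langle a\rangle=\sqrt{nV}$ and density $0<n<1$. The light $c=x_c+ip_c$ is in a squeezed vacuum, in which $x_c\cos\frac\varphi2+p_c\sin\frac\varphi2$ has variance $e^{-2r}/4$. We write
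\[
\kappa=4\,{\rm Var}\,x_c=\cosh2r-\sinh2r\cos\varphi .
\]
In the RPA the two modes mix linearly, so that $S\ge e^{-2r}$ at all times, and $S\equiv1$ if $r=0$.

Let $z=(\alpha,\gamma)$ and $\rho=|\alpha|^2$. Denote by $\Op(b)$ the Weyl-ordered operator obtained from $b(z)$ by $\alpha\to a/\sqrt V$, $\gamma\to c/\sqrt V$. Up to a constant, $H=V\Op(h)$ with
\begin{equation}
h=D\rho+F\rho^2+(\nu-\rho)(\alpha^*\gamma+\alpha\gamma^*),\qquad D=\Delta-\frac{2F}V,\quad \nu=1+\frac1V .
\tag{3}
\end{equation}
Let $\Phi_t$ be the flow of $i\dot z=\partial h/\partial z^*$. It conserves $I=(h,N)$, where $N=|z|^2$, and commutes with $z\to e^{-iv}z$.

We need three estimates that connect this flow with the quantum evolution. Below, $C$ denotes constants independent of $V$. Say that $b$ has scale $L$, with $1\le L\le\sqrt V$, if $|\partial^jb|\le C_jL^{|j|}$ for all $j$. Then $\|\Op(b)\|\le C$ by the Calder\'on--Vaillancourt theorem [11].

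First, for smooth compactly supported $b$, differentiating $U_{t'}^+\Op(b\circ\Phi_{t-t'})U_{t'}$ in $t'$ gives
\begin{equation}
U_t^+\Op(b)U_t=\Op(b\circ\Phi_t)+\frac1{V^2}\int_0^tU_{t'}^+\Op\big(\mathcal R(b\circ\Phi_{t-t'})\big)U_{t'}\,dt' .
\tag{4}
\end{equation}
Here $\mathcal Rb$ is a fixed sum of products $\partial^3h\,\partial^3b$. The identity is exact, because the Moyal series terminates for a quartic $h$.

Second, let $\psi$ be a fixed Gaussian state displaced to $z_0$. Let $b$ have scale $L$, and let $b_M$ be its Taylor polynomial of degree $M$ at $z_0$. Then
\begin{equation}
\|\Op(b-b_M)\psi\|\le C_M(L/\sqrt V)^{M+1}.
\tag{5}
\end{equation}
Indeed, in the variable $z'=\sqrt V(z-z_0)$ the state is a fixed Schwartz function, and every derivative of $b-b_M$ is bounded by $C(L/\sqrt V)^{M+1}(1+|z'|)^{M+1}$. The coefficients of $b_M$ in $z'$ are controlled by its maximum on $|z'|\le1$, so also
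\begin{equation}
\|\Op(b)\psi\|\le C_M\Big[\max_{|z-z_0|\le V^{-1/2}}|b|+(L/\sqrt V)^{M+1}\Big].
\tag{6}
\end{equation}

Third, the unbounded symbol $y={\rm Re}(e^{i\theta}\alpha)$ can be cut off. Put $\hat y=\Op(y)=X_\theta/\sqrt V$. For a smooth cutoff $\chi$ and $\psi'=(1-\Op(\chi))U_t\psi$,
\begin{equation}
\hat yU_t\psi=\hat y\,\Op(\chi)U_t\psi+\hat y\psi',\qquad
\|\hat y\psi'\|\le C(1+|z_0|)\,\|\psi'\|^{3/4}.
\tag{7}
\end{equation}
The bound follows from $\|\hat y\psi'\|\le\|\psi'\|^{3/4}\|\hat y^4\psi'\|^{1/4}$ and number conservation. The symbol of $\hat y\,\Op(\chi)$ is $y\chi$ plus $O(1/V)$ times a derivative of $\chi$.

We now solve the classical problem. From (3), $\dot\rho=2(\nu-\rho)\,{\rm Im}(\alpha^*\gamma)$. The orbits used up to (23) depend smoothly on $D$ and $\nu$, so the estimates are uniform for large $V$, and in explicit formulas we write the limits $D=\Delta$, $\nu=1$. With $\alpha=\sqrt\rho\,e^{-i\vartheta}$,
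\begin{align}
\dot\rho^2&=Q(\rho)\equiv4(1-\rho)^2\rho(N-\rho)-(h-\Delta\rho-F\rho^2)^2,\tag{8}\\
\dot\vartheta&=\Delta+2F\rho+\frac{(1-3\rho)(h-\Delta\rho-F\rho^2)}{2\rho(1-\rho)}.\tag{9}
\end{align}
Thus $\rho$ is an elliptic function of time and $\vartheta$ is an elliptic integral. Our initial point $z_0=(\sqrt n,0)$ has $I_0=(\Delta n+Fn^2,n)$, and there
\begin{equation}
Q=(n-\rho)\big[4(1-\rho)^2\rho-(n-\rho)(\Delta+Fn+F\rho)^2\big].
\tag{10}
\end{equation}
For small $n>0$ the bracket has one root in $[0,n)$ and two nonreal roots. The discriminant of $Q$ is therefore a nonzero polynomial in $n$, and we exclude its finitely many zeros. Then $\rho$ oscillates between two simple roots of $Q$.

At a turning point $\alpha^*\gamma$ is real, so $z$ is a real vector times a phase. Call these real vectors $\sigma_0$ (maximum of $\rho$) and $\sigma_1$ (minimum). Let $B_j$ be the real matrix with rows $\partial h/\partial z^*$ and $z$ at $\sigma_j$. Then $\partial I/\partial\sigma_j=2B_j$ and
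\[
2(1-\rho)\det B_j=\ddot\rho=Q'/2\ne0 .
\]
Hence $\sigma_j$ is an analytic function of $I$ near $I_0$. So are the half period $T$ and the phase $\Theta$ in
\begin{equation}
\Phi_T\sigma_0=e^{-i\Theta}\sigma_1,\qquad\Phi_T\sigma_1=e^{-i\Theta}\sigma_0 .
\tag{11}
\end{equation}
The second relation follows from the first because complex conjugation reverses time. Explicitly, $T=\int d\rho/\sqrt Q$ and $\Theta=\int\dot\vartheta\,d\rho/\sqrt Q$ modulo $\pi$, both taken between the two roots.

The points $z=e^{-iv}\Phi_u\sigma_0(I)$ fill an invariant neighborhood of the orbit. There
\[
\Phi_tz=e^{-2ik\Theta(I)}\Phi_{t-2kT(I)}z
\]
for every integer $k$. Choosing $k$ so that $t-2kT$ is bounded gives $|\partial^j\Phi_t|\le C_j(1+t)^{|j|}$. Take $\chi$ supported in this neighborhood and equal to 1 near the orbit, and put $L=1+t$. By (4) and (5), $\|\psi'\|=O(L^4/V^2)$. Now apply (7), (4), and (5) with $M=2$. A standard deviation is the norm of the part of $X_\theta(t)\psi$ orthogonal to $\psi$, so
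\begin{equation}
\sqrt S=\sqrt{S_1+S_2}+O\big((1+t)^3/V\big),\qquad 1+t\le\sqrt V .
\tag{12}
\end{equation}
Here $S_1$ and $S_2$ are $4V$ times the variances of the linear and quadratic Taylor terms of $y\circ\Phi_t$ at $z_0$. These two terms are uncorrelated by parity.

To find $S_1$, write $\sqrt V(z-z_0)=x+ip$, with $x=(x_a,x_c)$ and $p=(p_a,p_c)$. Put $w=(u,v)$ and $\Delta_*=\Delta+2Fn$. To first order,
\begin{equation}
\delta I=\frac{2B_0x}{\sqrt V},\qquad w=-\frac{(B_0^\top)^{-1}p}{\sqrt V},\qquad
B_0=\sqrt n\begin{pmatrix}\Delta_*&1-n\\1&0\end{pmatrix}.
\tag{13}
\end{equation}
Let $\alpha(t;h,N)$ be the exciton amplitude on the orbit (8),(9) that starts at $\sigma_0(I)$. For a nearby initial point the amplitude is $e^{-iv}\alpha(t+u;I)$. Inserting (13), we find that the linear part of $X_\theta(t)$ is $\xi_1x_a+\xi_2p_a+\xi_3x_c+\xi_4p_c$, with
\begin{equation}
\begin{aligned}
\xi_1&=2\sqrt n\,{\rm Re}\,[e^{i\theta}(\Delta_*\partial_h\alpha+\partial_N\alpha)],&
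\xi_2&=-\frac{{\rm Im}\,(e^{i\theta}\alpha)}{\sqrt n},\\
\xi_3&=2\sqrt n\,(1-n)\,{\rm Re}\,(e^{i\theta}\partial_h\alpha),&
\xi_4&=-\frac{{\rm Re}\,[e^{i\theta}(\dot\alpha+i\Delta_*\alpha)]}{\sqrt n\,(1-n)} .
\end{aligned}
\tag{14}
\end{equation}
At any fixed time $S_2=O(1/V)$, and we obtain our first result:
\begin{equation}
\begin{aligned}
S=\xi_1^2+\xi_2^2&+e^{-2r}\big(\xi_3\cos\tfrac\varphi2+\xi_4\sin\tfrac\varphi2\big)^2\\
&+e^{2r}\big(\xi_3\sin\tfrac\varphi2-\xi_4\cos\tfrac\varphi2\big)^2+O(1/V).
\end{aligned}
\tag{15}
\end{equation}

One case is elementary. Let $\Delta=-Fn$ and $n<4/(4+F)$. Then $Q=\rho(n-\rho)[4(1-\rho)^2-F^2\rho(n-\rho)]$, and the bracket is positive on $[0,n]$. Hence $\sigma_1=(0,\sqrt n)$ and $B_1=\sqrt n\,\mathbf 1$. Shifts of time or phase move the real point $\sigma_1$ in imaginary directions. At $t=T$, $\theta=\Theta$ the linear part of $X_\theta$ is therefore the first component of $B_1^{-1}B_0x$, which is $Fn\,x_a+(1-n)x_c$. Thus
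\begin{equation}
S(T,\Theta)=F^2n^2+\kappa(1-n)^2+O(1/V).
\tag{16}
\end{equation}
For $\varphi=0$ and $n<2\kappa/(\kappa+F^2)$, this is below the RPA bound $e^{-2r}$ after only half a Rabi period.

Let us turn to long times. They are governed by the matrices
\begin{equation}
W=\frac{\partial(T,-\Theta)}{\partial(h,N)},\qquad
\Gamma=B_0\,{\rm diag}(1,\kappa)\,B_0^\top,\qquad G=W\Gamma W,
\tag{17}
\end{equation}
taken at $I_0$. Up to a fixed rotation, the linearized map over the time $2T$ is $x\to x$, $p\to p+4B_0^\top WB_0x$. This map is symplectic, so $W$ is symmetric. We show next that $\det W\ne0$ for all but countably many $n$.

For $n\to0$ the quartic part of $h$ is a perturbation of relative order $n$. Let $n_1,n_2$ be the actions of the upper and lower polaritons, whose exciton fractions are $\cos^2\zeta$ and $\sin^2\zeta$ with $0<\zeta<\pi/2$. Put $q_1=n_1\cos^2\zeta$ and $q_2=n_2\sin^2\zeta$. Averaging over the polariton phases gives the nonlinear part of $h$ as
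\begin{equation}
\begin{gathered}
d_1q_1^2+d_2q_2^2+2(d_1+d_2)q_1q_2+O(n^3),\\
d_1=F-2\tan\zeta,\qquad d_2=F+2\cot\zeta .
\end{gathered}
\tag{18}
\end{equation}
The Hessian determinant of this quadratic form is $-4(d_1^2+d_1d_2+d_2^2)<0$. With $E_i=\partial h/\partial n_i$ we have $T=\pi/(E_1-E_2)$ and $\Theta=E_1T$ modulo $\pi$. The maps $(n_1,n_2)\to I$ and $(E_1,E_2)\to(T,\Theta)$ are nonsingular. Hence $\det W\ne0$ for small $n$.

For general $n$, the quantities $2T$ and $2\Theta$ are periods on the elliptic curve defined by $\sqrt Q$. Omit the finitely many $n$ with $Q(0)Q(1)=0$. By (8) and (9), the residues of $\dot\vartheta\,d\rho/\sqrt Q$ at $\rho=0,1,\infty$ are $\pm i/2$, $\pm i$ and $\pm iF/(2\sqrt{4+F^2})$. They do not depend on $I$, so the entries of $W$ are periods of differentials without residues. Modulo exact differentials, these form a two-dimensional space. Therefore $\det W$ is a quadratic form in the periods of two basis differentials, with coefficients rational in $n$. By (18) this form is not identically zero.

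If $\det W$ vanished on an interval of densities, the ratio of these two periods would be algebraic in $n$. So would the ratio $\mathbf E/\mathbf K$ of the complete elliptic integrals. But $\mathbf E/\mathbf K$ is a transcendental function of the modulus. The modulus is algebraic in $n$, and it is not constant, since two roots of (10) merge at zero as $n\to0$ while the others stay away. Thus $\det W$ has only isolated zeros between the omitted densities. We exclude these zeros as well.

Let $k$ be the integer nearest to $t/T$, let $j=k\bmod2$, and define
\[
Y_j(w,I)={\rm Re}\,\big[e^{-iv}\Phi_u\sigma_j(I)\big]_\alpha ,
\]
where the subscript selects the exciton component. By (11), with $J=(T,-\Theta)$,
\begin{equation}
y\circ\Phi_t=Y_j\big(\bar w+w-k[J(I)-J(I_0)],\,I\big),\qquad
\bar w=(t,-\theta)-kJ(I_0).
\tag{19}
\end{equation}
Since $\theta$ matters only modulo $\pi$, we may take $\bar w$ in the rectangle $|u|\le T/2$, $|v|\le\pi/2$. By time reversal $Y_j$ is even in $w$. At $w=0$ we have
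\[
\ell_j\equiv\partial_IY_j=\tfrac12(B_j^\top)^{-1}\binom10\ne0,\qquad
A_j\equiv-\partial_w^2Y_j=\begin{pmatrix}-\ddot\alpha&i\dot\alpha\\ i\dot\alpha&\alpha\end{pmatrix}_{\sigma_j}.
\]
The matrix $A_j$ is real, and $\det A_j=-\ddot\rho/2\ne0$. Moreover, $w=0$ is the only critical point of $Y_j$ in the rectangle. Indeed, $\partial_wY_j=0$ means that $e^{-iv}\alpha$ is real and $e^{-iv}\dot\alpha$ is imaginary. This forces $\dot\rho=0$, so $u=0$, and then $\sin v=0$.

In the Wigner distribution of $\psi$, the covariance of $\delta I$ is $\Gamma/V$. The covariance of $p$ at given $x$ is ${\rm diag}(1,1/\kappa)/4$. By (13) we can write $w=Z\,\delta I+w'$, where $Z$ is a constant matrix and $w'$ is independent of $\delta I$, with covariance $\Gamma^{-1}/(4V)$. Expanding (19) gives
\begin{equation}
\begin{aligned}
S_1&=\beta^\top\Gamma^{-1}\beta+4\beta'^\top\Gamma\beta',\\
\sqrt{S_2}&=\frac{k^2}{\sqrt V}\Big[\sqrt{2\,{\rm tr}\,[(\partial_w^2Y_j\,G)^2]}+O(1/k)\Big].
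\end{aligned}
\tag{20}
\end{equation}
Here $\beta=\partial_wY_j$ and $\beta'=\partial_IY_j-(kW-Z)^\top\beta$, with derivatives taken at $(\bar w,I_0)$. The leading quadratic term contains only the commuting operators $x$, so its variance is the classical Gaussian one.

We now minimize over $\theta$ and $0\le t\le c_0\sqrt V$. For bounded $k$ the linearized flow is a bounded symplectic map, so $S$ stays away from zero. For large $k$, (20) gives $\sqrt{S_2}\ge k^2/(C\sqrt V)$ in a fixed neighborhood of $\bar w=0$. Outside it $|\beta|\ge1/C$, so $\sqrt{S_1}\ge k/C$. In both cases the relative error in (12) is $O(t/\sqrt V)$, and it is below $1/2$ if $c_0$ is small.

Suppose that $S=O(V^{-1/3})$. Then $k\to\infty$ and $\beta,\beta'\to0$. It follows that $\bar w\to0$, $k=O(V^{1/6})$ and $k\beta\to W^{-1}\ell_j$. Consequently
\begin{equation}
\begin{gathered}
S\ge\Big(\frac{P_j}{k^2}+\frac{2K_jk^4}V\Big)(1+o(1)),\\
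P_j=\ell_j^\top G^{-1}\ell_j>0,\qquad K_j={\rm tr}\,[(A_jG)^2]>0 .
\end{gathered}
\tag{21}
\end{equation}
Conversely, $A_j$ is invertible, so by the implicit function theorem the equation $\beta'=0$ has a solution $\bar w=O(1/k)$. At that time and phase, (21) is an equality for $1\ll k\ll\sqrt V$. The best $k$ satisfies $k^6\simeq P_jV/(4K_j)$. This proves our second result.

{\it For all $F>0$, $\Delta$, $r$, $\varphi$, and all $n\in(0,1)$ outside a countable set, there is $c_0>0$ such that, as $V\to\infty$,}
\begin{equation}
S_{\min}\equiv\min_{\theta,\;0\le t\le c_0\sqrt V}S
=3\min_{j=0,1}\Big(\frac{P_j^2K_j}{2V}\Big)^{1/3}(1+o(1)).
\tag{22}
\end{equation}

For example, let $\Delta=r=0$ and $n\to0$. Then (18) gives
\[
W\simeq\frac\pi8\begin{pmatrix}F&2\\2&-3F\end{pmatrix},\quad\mbox{while}\quad
\Gamma\simeq n\mathbf 1,\quad A_0\simeq\sqrt n\,\mathbf 1,\quad
A_1\simeq\sqrt n\begin{pmatrix}0&1\\1&0\end{pmatrix},
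\]
and $2\sqrt n\,\ell_0\simeq(0,1)$, $2\sqrt n\,\ell_1\simeq(1,0)$. The minimum in (22) is at $j=0$. To leading order in $n$,
\begin{equation}
\frac{P_0}{k^2}=\frac{4(F^2+4)}{(3F^2+4)^2(nt)^2},\qquad
S_{\min}=3\left[\frac{(F^2+4)^2(41F^4+56F^2+16)}{16\,(3F^2+4)^4\,nV}\right]^{1/3}.
\tag{23}
\end{equation}
In this regime a higher density gives both faster and deeper squeezing.

We show finally that a different preparation overcomes the exponent $-1/3$. Both modes now start in coherent states, the excitons near saturation and the light bright. The orbit starts near a classical saddle, as in [6,12], and we use the zero of the coupling at $a^+a=1/\lambda$, which served in [13] to produce a blockade. Fix $0<\mu<1/2$ and put $s=V^{-\mu}$, $\varepsilon=V^{-1/2}$. Let the light amplitude $\eta$ satisfy
\[
\max(\eta_0,\varepsilon/s^2)\le\eta\le V,
\]
where $\eta_0$ is a large constant depending on $\mu$ and $F$. All constants below are independent of $\eta$, and $F=0$ is allowed.

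Choose the detuning so that $D=-F\nu$. Then (3) factorizes:
\[
h=(\nu-\rho)\,z^+\mathcal Mz,\qquad \mathcal M=\begin{pmatrix}-F&1\\1&0\end{pmatrix}.
\]
In the new time $d\tau=(\nu-\rho)dt$ the motion obeys
\begin{equation}
i\frac{dz}{d\tau}=\mathcal Mz-\frac h{(\nu-\rho)^2}\,(\alpha,0).
\tag{24}
\end{equation}
One solution, with $h=0$, is $\bar z(\tau)=e^{-i\tau\mathcal M}(0,\eta)$. For it $|\bar\alpha|=(\eta/\Omega)|\sin\Omega\tau|$, where $\Omega^2=1+F^2/4$. Let $\tau_0\simeq1/\eta$ be the smallest positive number with $|\bar\alpha(-\tau_0)|^2=\nu-s$. Our initial state $\psi$ is the coherent state at $z_0=\bar z(-\tau_0)$. It contains $\mathcal N=V\eta^2$ quanta on average.

The function $m=\nu-|\bar\alpha|^2$ satisfies $m\ge[s+\eta(\tau+\tau_0)]/C$ on $[-\tau_0,\tau_0/2]$, so there $\int d\tau/m^2=O(1/(\eta s))$. The amplitude $\bar\alpha$ reaches zero at the time
\begin{equation}
t_*=\int_{-\tau_0}^0\frac{d\tau}m=\frac{\ln(1/s)+O(1)}{2\eta}\,\big[1+O(\eta^{-2})\big].
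\tag{25}
\end{equation}
Consider an orbit starting within $\varepsilon$ of $z_0$. It has $h=O(\eta\varepsilon s)$. As long as $\nu-\rho\ge m/2$, (24) and the unitarity of $e^{-i\tau\mathcal M}$ give
\[
|z-\bar z|\le\varepsilon+C|h|\int d\tau/m^2=O(\varepsilon).
\]
Since $\varepsilon\ll s$, that condition persists on the whole interval. The clocks $t(\tau)$ of the two orbits differ by $O(\varepsilon\int d\tau/m^2)$, so $t_*$ corresponds to $\tau=O(\varepsilon/(\eta s))$. At the time $t_*$, therefore,
\begin{equation}
\alpha=O(\varepsilon/s),\qquad\gamma-\eta=O\big(\varepsilon+\varepsilon^2/(\eta s^2)\big)=O(\varepsilon).
\tag{26}
\end{equation}

To pass to the quantum problem, take a cutoff $\chi$ of fixed shape, equal to 1 near $(0,\eta)$ and supported within distance $1/2$ of that point. Its support lies in the invariant region $\rho<\nu$, $|z|\le\eta+1$, where all derivatives of $h$ are $O(\eta)$. In the linearized equations the Hermitian matrix $\partial^2h/\partial z^*\partial z$ preserves the norm. The remaining coefficients are
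\[
\partial_{\alpha^*}^2h=2F\alpha^2-2\alpha\gamma,\qquad\partial_{\alpha^*}\partial_{\gamma^*}h=-\alpha^2,
\]
so the growth rate is at most $2\eta+C$. Gronwall's inequality gives $|\partial^j\Phi_t|\le C_je^{|j|(2\eta+C)t}$ for $|j|\ge1$. By (25), $e^{(2\eta+C)t_*}\le Cs^{-1-C/\eta}$. For large $\eta_0$, the transported symbols thus have the scale $L=V^{(1+\mu)/3}\ll\sqrt V$ up to the time $t_*$, and the remainder in (4) is $O(L^3/V^2)$.

Iterate (4) $M$ times for $b=\chi$. The last remainder is $O\big((L^3V^{-2}\ln V)^M\big)$. The leading symbol equals 1 near $z_0$, and all the intermediate symbols vanish near $z_0$. By (5), $\|\psi'\|$ is smaller than any power of $1/V$. For $\theta=0$, (7) then gives $\hat yU_{t_*}\psi=\Op(y\chi)U_{t_*}\psi+O(\varepsilon^2)$. We estimate this vector by means of the identity
\begin{equation}
2\eta\,y=\frac h{\nu-\rho}+b,\qquad b=F\rho-2\,{\rm Re}\,[\alpha^*(\gamma-\eta)].
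\tag{27}
\end{equation}
For the first term, the Moyal product gives
\[
\Op\Big(\frac{\chi h}{\nu-\rho}\Big)=\Op\Big(\frac\chi{\nu-\rho}\Big)\Op(h)+O(\eta\varepsilon^2).
\]
Energy conservation gives $\|\Op(h)U_{t_*}\psi\|=\|\Op(h)\psi\|=O(\eta\varepsilon s)$, because the polynomial $h$ has this size on $|z-z_0|\le\varepsilon$. For the second term, (4), (6) and (26) give
\[
\|\Op(\chi b)U_{t_*}\psi\|=O\big(F\varepsilon^2/s^2+\varepsilon^2/s+L^3\varepsilon^4\big).
\]
Altogether,
\[
\sqrt S\le\frac2\varepsilon\,\|\hat yU_{t_*}\psi\|\le C\Big(s+\varepsilon+\frac{\varepsilon}{\eta s}+\frac{L^3\varepsilon^3}\eta+\frac{F\varepsilon}{\eta s^2}\Big).
\]
Since $\eta\ge\varepsilon/s^2$ and $L^3\varepsilon^2=1/s$, each of the first four terms is at most $s$. Our third result follows:
\begin{equation}
S(t_*,0)\le C\Big(s^2+\frac{F^2}{s^4\mathcal N}\Big).
\tag{28}
\end{equation}
{\it In particular, for every $F\ge0$ and $1/6<\mu<1/2$, a coherent state with $\mathcal N=V^{6\mu}$ quanta, of which about $V$ are excitons, evolves to $S=O(V^{-2\mu})$.}

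The exponent $2\mu$ can be arbitrarily close to 1, and no exponent above 1 is possible. Indeed, conjugate quadratures obey $SS'\ge1$ and $S+S'\le4\langle a^+a\rangle+2$, so $S\ge1/(CV)$ in every state of bounded exciton density. The gain is paid for with photons: for $F>0$ the bound is of order $\mathcal N^{-1/3}$ in the total number of quanta. For $F=0$ and $\mu>1/4$ one may take $\mathcal N=s^{-4}$. Then $S=O(\mathcal N^{-1/2})$, the scaling of the pump-limited parametric amplifier [14].

As an illustration we evaluate the formulas for the CdS parameters of [3]: $g=50$ meV, binding energy $E_B=27.8$ meV and Bohr radius $a_B=2.8$ nm. The constants $f$ and $\lambda$ quoted there give $F=26E_B/(21g)=0.69$ and the saturation density $2/(7\pi a_B^3)=4.1\times10^{18}$ cm$^{-3}$. At the detuning $\Delta=-Fn$, with $\varphi=0$, formula (16) yields these values of $S$:
\begin{center}
\begin{tabular}{l|ccc|c}
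density (cm$^{-3}$)&$10^{17}$&$10^{18}$&$3\times10^{18}$&RPA lower bound\\ \hline
$r=0$&0.95&0.60&0.32&1\\
$r=0.8$&0.19&0.14&0.26&0.20
\end{tabular}
\end{center}
At resonance and without squeezed light, (23) gives $S_{\min}\simeq1.26\,(nV)^{-1/3}$. For a volume of $1\,\mu{\rm m}^3$ at $10^{17}$ cm$^{-3}$ this leading term is about $0.03$, reached after about 3 ps.

All these results concern the lossless two-mode Hamiltonian (1). It keeps phase-space filling only to first order and omits antiresonant terms. The bound (28), which needs saturation and strong light, is therefore a limit of this model and not a quantitative prediction for a crystal. The failure of the RPA shown by (16) and (23) occurs already at low densities.

\bigskip
\noindent{\bf REFERENCES}
\begin{enumerate}
\item N.B. An, J. Phys. Condens. Matter {\bf 5} (1993) 8347
\item N.B. An and T.T. Hoa, Phys. Lett. A {\bf 180} (1993) 145
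\item N.H. Quang, arXiv:cond-mat/9507140 (1995)
\item A. Mukherjee, B. Sen, K. Thapliyal, S. Mandal and A. Pathak, arXiv:1811.09849 (2018)
\item J. Bajer, A. Miranowicz and R. Tana\'s, Czech. J. Phys. {\bf 52} (2002) 1313
\item A. Liang, Q. Liu and G. Wang, arXiv:2609.02738 (2026)
\item K. Hepp, Commun. Math. Phys. {\bf 35} (1974) 265
\item K.N. Alekseev and J. Pe\v rina, arXiv:quant-ph/9812019 (1998)
\item H. Saito and M. Ueda, arXiv:quant-ph/9809035 (1998)
\item A. Bouzouina and D. Robert, Duke Math. J. {\bf 111} (2002) 223
\item M. Zworski, {\it Semiclassical Analysis} (AMS, Providence, 2012), Ch. 4
\item M. Kitagawa and M. Ueda, Phys. Rev. A {\bf 47} (1993) 5138
\item A. Lingenfelter, D. Roberts and A.A. Clerk, Sci. Adv. {\bf 7} (2021) eabj1916
\item D.D. Crouch and S.L. Braunstein, Phys. Rev. A {\bf 38} (1988) 4696
\end{enumerate}
\end{document}
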